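\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\B{\mathbb B}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Int}{int}
\numberwithin{equation}{section}

\begin{document}
\title[Complete Asymptotics of the PME near Conical Singularities]{Complete Asymptotics for the Porous Medium Equation near Conical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A solution of the porous medium equation that is bounded and bounded away from zero near a conical point has an asymptotic expansion to all orders there, and every formal solution occurs up to any finite order. On a straight cone, the expansion of a strictly positive solution converges in dimension two; in higher dimensions it may diverge, but it always converges after regrouping.
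\end{abstract}

\tableofcontents

\section{Introduction and Main Results}
This article is concerned with the behavior of nonnegative solutions to the porous medium equation (PME)
\begin{equation}\label{PME}
\partial_tu-\Delta(u^m)=F(t,u),\qquad u|_{t=0}=u_0,
\end{equation}
at the singular points of a conic manifold. The exponent $m>0$ is arbitrary, and $F$ is a smooth real function of $t$ and $u>0$. Let $x$ denote the distance to the tip. Roidos and Schrohe \cite{RS} proved that, for a short time and up to an error of order almost $x^2$, this behavior is governed by the eigenvalues of the cross-section. Their work is guided by the question which asymptotics can arise from an initial value $c_0+w_0$, where $c_0>0$ is constant and $w_0\ge0$ vanishes to infinite order at the tip. For $F=0$ and $w_0\ne0$ we obtain the following answer:
\begin{quote}
For all positive times the solution has a complete expansion. To any finite order, the expansions that occur are exactly the formal solutions of the equation whose value at the tip exceeds $c_0$.
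\end{quote}
We also treat general nonnegative data, and we study whether the expansion converges. As in \cite{RS}, it is convenient to use the unknown $v=u^m$. With $\beta(v)=v^{1/m}$ the equation becomes
\begin{equation}\label{PMEv}
\partial_t\beta(v)-\Delta v=F(t,\beta(v)).
\end{equation}

\subsection{Manifolds with conical singularities}
Let $\B$ be a compact connected manifold with boundary of dimension $n+1\ge2$. Its interior carries a metric that equals $dx^2+x^2h(x)$ on a collar $(0,1)\times\partial\B$, where the metrics $h(x)$ on $\partial\B$ are smooth up to $x=0$. Each boundary component represents one tip. We fix a component $Y$, put $\B_r=(0,r)\times Y$, and call the cone \emph{straight} if $h$ is independent of $x$ near $Y$. On $\B_1$,
\begin{equation}\label{LB}
x^2\Delta=(x\partial_x)^2+(n-1+H)x\partial_x+\Delta_{h(x)}=P+xP_1,
\end{equation}
where $H=\frac12x\partial_x\ln\det h=O(x)$ and
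$$P=(x\partial_x)^2+(n-1)x\partial_x+\Delta_{h(0)}.$$
The operator $P_1$ is built from $x\partial_x$ and $y$-derivatives with coefficients smooth up to $x=0$. It vanishes on a straight cone.

Let $0=\lambda_0>\lambda_1>\ldots$ be the distinct eigenvalues of $\Delta_{h(0)}$ on $Y$, with eigenspaces $E_j$ and orthogonal projections $\pi_j$. Set
$$\mu_j=-\tfrac{n-1}2+\sqrt{\big(\tfrac{n-1}2\big)^2-\lambda_j}.$$
These are the numbers $-q_j^-$ of \cite{RS}. They satisfy $P(x^{\mu_j}e)=0$ for $e\in E_j$.

\subsection{Formal solutions}
Let $\cE$ be the additive semigroup generated by the $\mu_j$ together with $2$ if the cone is straight, and together with $1$ otherwise. It is a discrete subset of $[0,\infty)$. For an open interval $I$ we consider formal series
\begin{equation}\label{series}
V=\sum_{\alpha\in\cE}V_\alpha,\qquad V_\alpha=x^\alpha\sum_{0\le l\le\alpha}v_{\alpha,l}(t,y)\ln^lx,\qquad v_{\alpha,l}\in C^\infty(I\times Y),
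\end{equation}
in which $V_0$ is a positive function of $t$ alone. Taylor expansion at $V_0$ defines $\beta(V)$ and $F(t,\beta(V))$. We call $V$ a \emph{formal solution} if
\begin{equation}\label{formal}
PV=x^2\big(\partial_t\beta(V)-F(t,\beta(V))\big)-xP_1V
\end{equation}
holds term by term, the coefficients of $P_1$ being replaced by their Taylor series in $x$. The \emph{free coefficients} of $V$ are $a_j=\pi_jv_{\mu_j,0}$, $j\ge0$.

\begin{lemma}\label{free}
Every sequence $a_j\in C^\infty(I,E_j)$ with $a_0>0$ is the sequence of free coefficients of exactly one formal solution. The derivative $\partial_t^kv_{\alpha,l}(t,\cdot)$ is a smooth function of $t$ and of the finitely many $\partial_t^ia_j(t)$ with $\mu_j+2i\le\alpha+2k$.
\end{lemma}

For example, on a straight cone with $F=0$,
$$V=\sum_{j\ge0}x^{\mu_j}a_j+\frac{x^2\,\partial_t\beta(a_0)}{2(n+1)}+\sum_{j\ge1}\frac{x^{\mu_j+2}\,\partial_t(\beta'(a_0)a_j)}{2(2\mu_j+n+1)}+\ldots,$$
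where the omitted terms have exponents at least $\min\{4,2+2\mu_1\}$.

An estimate on $I\times\B_r$ is said to hold \emph{locally} if it holds on $I'\times\B_{r'}$ for all $I'\Subset I$ and $r'<r$; thus it is uniform up to the tip. Let $\cA^\gamma$ be the space of smooth functions $w$ on $I\times\B_r$ for which all $x^{-\gamma}\partial_t^k(x\partial_x)^l\nabla_y^iw$ are locally bounded. We write $w\sim V$ if $w-\sum_{\alpha\le N}V_\alpha\in\cA^N$ for every $N$.

\subsection{Previous work}
For strictly positive data, short time solutions were constructed in \cite{RS2}. For $F=0$ they were shown to be global and smooth in \cite{RS3}. These results isolate the constant term at the tip. The main theorem of \cite{RS} adds the terms $x^{\mu_j}a_j$ with $\mu_j<2$ and their first corrections, for a short time and for strictly positive data in a suitable interpolation space. Roidos \cite{Ro} approximates the solution by solutions of linear equations that have long expansions; the error there is small in norm, but is not shown to be of higher order in $x$. Existence for bounded data is due to Roidos and Shao \cite{RSh}.

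For the Ricci flow on conic surfaces, which formally corresponds to $n=1$ and $m\to0$, complete expansions were obtained by Mazzeo, Rubinstein and Sesum \cite{MRS} and by Yin \cite{Yin}. Yin also showed that only the monomials in Theorem \ref{conv}\,(ii) appear in that expansion. We take from these papers the plan of first bounding all time derivatives and then iterating Kondrat'ev's elliptic theory \cite{Ko}. Small divisors, and regrouping as a remedy, are known from linear elliptic corner problems, see \cite{CDDM} and the references there. Han and Hung \cite{HH} use majorants to prove convergence of expansions for the Liouville equation in a punctured disc. We know of no earlier counterpart of Theorems \ref{real} and \ref{conv} for nonlinear diffusion on a cone.

\subsection{Main Results}
The first theorem is local. It requires neither an initial value nor a boundary condition at the tip.

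\begin{theorem}\label{main}
Let $u$ solve $\partial_tu-\Delta(u^m)=F(t,u)$ on $I\times\B_r$, and suppose that $0<c\le u\le C$. Then there is a unique formal solution $V$ such that
$$u^m\sim V\qquad\text{and}\qquad u\sim\beta(V).$$
The bounds for the coefficients and remainders depend on $u$ only through $c$ and $C$. They are uniform for the family of metrics $dx^2+x^2h(\eps x)$, $0<\eps\le1$.
\end{theorem}

Here $u$ may be a weak solution, since these are smooth for $x>0$. In particular, for smooth $F$ the theorem applies to the solutions of \cite{RS} at positive times. Neither bound can be dropped. On a straight cone, $u=(cx^2/(T-t))^{1/(m-1)}$ solves the equation with $F=0$ for a suitable $c>0$ if $m>1$ or $m<\frac{n-1}{n+1}$. Its exponent is unrelated to the spectrum.

From now on $F=0$, and the solution of \eqref{PME} on $\B$ is the one recalled in the Appendix. Strict positivity means that the essential infimum is positive.

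\begin{theorem}\label{global}
Let $0\le u_0\in L^1(\B)$, $u_0\ne0$. If $m\le\frac{n-1}{n+1}$, assume also that $u_0$ is bounded. Then $u(t)$ is bounded for $t>0$, and there is a $T_Y\in[0,\infty)$ such that
\begin{enumerate}
\item[(i)] near every time $t>T_Y$, $u$ has the expansion of Theorem \ref{main};
\item[(ii)] for $0<t<T_Y$, $u(t)$ tends to zero at the tip.
\end{enumerate}
Moreover, $u(t)$ is strictly positive on $\B$ for large $t$. If $m\le1$ or if $u_0$ is strictly positive, this holds for all $t>0$, and $T_Y=0$.
\end{theorem}

Next we show that the equation is the only constraint on the expansion.

\begin{theorem}\label{real}
Let $c_0>0$ and $N\ge0$. For $\mu_j+2k\le N$ prescribe arbitrary $\xi_{j,k}\in E_j$, with $\xi_{0,0}>c_0^m$. For every sufficiently small $\tau>0$ there is a $w_0\in C_c^\infty(\Int\B)$, $w_0\ge0$, such that the free coefficients of the solution with $u_0=c_0+w_0$ satisfy
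$$\partial_t^ka_j(\tau)=\xi_{j,k},\qquad\mu_j+2k\le N.$$
Conversely, if $u_0\ge c_0$ is bounded and $u_0\ne c_0$, then $a_0(t)>c_0^m$ for all $t>0$.
\end{theorem}

By Lemma \ref{free}, the $\xi_{j,k}$ determine the expansion at time $\tau$ up to order $N$. This gives the answer stated at the beginning. In particular, every eigenfunction of the cross-section shows up in some solution.

\begin{theorem}\label{conv}
Let the cone be straight, and let $u$ be as in Theorem \ref{global}. Suppose that $u(t_1)$ is strictly positive on $\B$, and let $t_0>t_1$. Put $\delta=\min\{\mu_1,\frac12\}$.
\begin{enumerate}
\item[(i)] There are finite sums $w_k$, $k\ge0$, of terms $c(t,y)x^\alpha\ln^lx$ with $\alpha\in\cE\cap[k\delta,3k]$ and $c$ analytic in $t$, such that for $t$ near $t_0$ and small $x$
$$\Big|u^m-\sum_{k<K}w_k\Big|\le C(Cx^\delta)^K\qquad\text{for all }K.$$
Thus $u^m=\sum w_k$ near the tip, and collecting equal exponents in this series gives $V$.
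\item[(ii)] If $n=1$, then $u^m$ and $u$ are convergent power series in $t-t_0$, $x^2$, $Z$ and $\bar Z$, where $Z=x^{\mu_1}e^{i\mu_1y}$ and $y$ is the arc length on $Y$.
\item[(iii)] Let $n\ge2$ and $1/m\notin\N$. There is a residual set of $\kappa\in(0,1)$ with the following property. If $Y$ is the round sphere of radius $1/\kappa$, then for some initial value as in Theorem \ref{real} and some $\tau>0$,
$$\sup_{\alpha\in\cE}\|V_\alpha(\tau,x,\cdot)\|_{L^2(Y)}=\infty\qquad\text{for every }x>0.$$
\end{enumerate}
\end{theorem}

\begin{remark}
By (iii), the regrouping in (i) cannot be avoided in general. We do not prove convergence for cones that are not straight, nor at times when $u$ still vanishes somewhere on $\B$. For $t\le T_Y$ we obtain no expansion. Finally, \cite{RS} admits nonsmooth forcing terms; these are not treated here, since no complete expansion can be expected for them.
\end{remark}

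\section{Proofs}
\subsection{Proof of Lemma \ref{free}}\label{secformal}
Let $\alpha>0$ and $s=\ln x$. For a polynomial $p(s)$ with coefficients in $C^\infty(Y)$,
$$P(x^\alpha p)=x^\alpha\big(\partial_s^2+(2\alpha+n-1)\partial_s+L_\alpha\big)p,\qquad L_\alpha=\alpha(\alpha+n-1)+\Delta_{h(0)}.$$
If $\alpha$ is none of the $\mu_j$, then $L_\alpha$ is invertible, and the operator in parentheses is a degree preserving bijection. If $\alpha=\mu_j$, the same holds on $E_j^\perp$. On $E_j$ the operator is $\partial_s(\partial_s+2\alpha+n-1)$, which is onto, has the constants as its kernel, and lowers the degree by one.

The term of order $\alpha$ on the right of \eqref{formal} involves only $V_{\alpha'}$ with $\alpha'\le\alpha-1$ and $\partial_tV_{\alpha'}$ with $\alpha'\le\alpha-2$. Its degree in $\ln x$ is at most $\alpha-1$. The lemma follows by induction on $\alpha\in\cE$.\hfill$\Box$

\subsection{Linear estimates at the tip}
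Let $L=\rho\,\partial_t-\Delta$, where $\Lambda^{-1}\le\rho\le\Lambda$. All functions in this subsection are smooth for $x>0$. Since $H=O(x)$, for fixed $\theta>0$ and small $x$ we have
\begin{equation}\label{barriers}
\Delta|\ln x|^{1/2}\le0,\qquad\Delta x^2\ge1,\qquad\Delta x^\theta\ge\tfrac12\theta^2x^{\theta-2}.
\end{equation}
We take $r$ so small that this holds on $\B_r$. Put $Q_\varrho=(t_0-\varrho^2,t_0]\times\B_\varrho$.

\begin{lemma}\label{tip}
Let $w$ be bounded.
\begin{enumerate}
\item[(a)] Let $b$ be bounded and $(L+b)w\ge0$ on $[t_1,t_2]\times\B_r$. If $w\ge0$ for $t=t_1$ and for $x=r$, then $w\ge0$.
\item[(b)] If $w>0$ and $Lw=0$ on $I\times\B_r$, then $\liminf_{x\to0}w(t,\cdot)>0$ for $t\in I$.
\item[(c)] Let $\theta>0$ be sufficiently small, depending on $\Lambda$ and $h$. If $|w|\le K$ and $|Lw|\le Kx^{\theta-2}$ on $I\times\B_r$, then locally
$$\osc_{Q_\varrho}w\le CK\varrho^\theta\qquad\text{and}\qquad|w(t,x,y)-w(t',x,y)|\le CK|t-t'|^{\theta/2}.$$
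\end{enumerate}
\end{lemma}

\begin{proof}
(a) Add $\eps e^{K_1t}|\ln x|^{1/2}$ with $K_1\ge\Lambda\|b\|_\infty$. The sum is a supersolution and is positive near the tip, so the classical maximum principle applies. Then let $\eps\to0$.

(b) Let $\sigma=(16\Lambda)^{-1/2}$, $t_1=t_0-\varrho^2/4$ and
$$\psi=\varrho^{-2}\big(\Lambda^{-1}(t-t_1)+x^2-\sigma^2\varrho^2\big).$$
On $[t_1,t_0]\times\B_{\sigma\varrho}$ we have $L\psi\le0$ and $\psi\le1$. Moreover, $\psi\le0$ for $t=t_1$, and $\psi\ge\sigma^2$ on $Q_{\sigma\varrho}$. By (a), $w$ dominates a positive multiple of $\psi$.

(c) Let $\omega(\varrho)=\osc_{Q_\varrho}w$ and fix $y_0\in Y$. One of the functions $w-\inf_{Q_\varrho}w$ and $\sup_{Q_\varrho}w-w$, call it $W$, is at least $\omega(\varrho)/2$ at $(t_0-\varrho^2/2,\varrho/2,y_0)$. Rescale the region $\{\sigma\varrho/2<x<\varrho\}$ parabolically to unit size. As $Y$ is connected, the Harnack inequality (Section \ref{interior}), applied along a chain, gives
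$$W\ge c\,\omega(\varrho)-CK\varrho^\theta\qquad\text{for }x=\sigma\varrho,\ t_1\le t\le t_0,$$
with $c\in(0,1)$ independent of $\theta$ and $\varrho$. By \eqref{barriers}, part (a) applies on $[t_1,t_0]\times\B_{\sigma\varrho}$ to
$$W-c\,\omega(\varrho)\psi+2\theta^{-2}K(\varrho^\theta-x^\theta)+CK\varrho^\theta.$$
Hence $\omega(\sigma\varrho)\le(1-c\sigma^2)\omega(\varrho)+C'K\varrho^\theta$. If $\sigma^\theta>1-c\sigma^2$, iteration yields the first estimate. It implies the second one when $|t-t'|\ge x^2/4$. For $|t-t'|<x^2/4$, subtract a constant from $w$ and use the interior H\"older estimate at scale $x$, taking $\theta$ below its exponent.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\subsubsection*{Time derivatives}
Let $\rho=\beta'(v)$ and $v_k=\partial_t^kv$. Differentiating \eqref{PMEv} gives
\begin{equation}\label{vk}
Lv_k=f_k(t,v_0,\ldots,v_k)
\end{equation}
with smooth functions $f_k$. Fix an irrational $\theta$ as in Lemma \ref{tip}\,(c). We show by induction that all $v_k$ are locally bounded.

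Suppose this is known for $v_0,\ldots,v_k$. Then Lemma \ref{tip}\,(c) applies to them. Rescale a region where $x$ is comparable to $\eps$ to unit size. There $v_k$ has oscillation $O(\eps^\theta)$, and the right hand sides of \eqref{vk} acquire the factor $\eps^2$. Interior H\"older and Schauder estimates therefore give
\begin{equation}\label{scaled}
|(x^2\partial_t)^i(x\partial_x)^l\nabla_y^jv_k|\le Cx^\theta,\qquad i+l+j\ge1.
\end{equation}
In particular $v_{k+1}=O(x^{\theta-2})$.

We now iterate difference quotients as in \cite[Section 5.3]{CC}. Assume that $v_0,\ldots,v_k$ are $\gamma$-H\"older continuous in $t$, uniformly up to the tip; this holds for $\gamma=\theta/2$. Write $D_\tau f=\tau^{-\gamma}(f(\cdot+\tau)-f)$. Then $D_\tau v_k$ is bounded, and
$$L(D_\tau v_k)=D_\tau f_k-(D_\tau\rho)\,v_{k+1}(\cdot+\tau)=O(x^{\theta-2}),$$
uniformly in $\tau$. By Lemma \ref{tip}\,(c), the $D_\tau v_k$ are uniformly $\theta/2$-H\"older continuous in $t$. Hence $v_k$ is $(\gamma+\theta/2)$-H\"older continuous in $t$ if $\gamma+\theta/2<1$, and Lipschitz continuous if $\gamma+\theta/2>1$ \cite[Lemma 5.6]{CC}. The functions $v_0,\ldots,v_{k-1}$ are already Lipschitz continuous in $t$. After finitely many steps we find that $v_{k+1}$ is locally bounded.

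By Lemma \ref{tip}\,(c), each $v_k$ converges at the tip, at the rate $x^\theta$, to a function of $t$. With \eqref{scaled} we obtain
\begin{equation}\label{start}
v-a_0\in\cA^\theta\qquad\text{for some }0<a_0\in C^\infty(I).
\end{equation}

\subsubsection*{The elliptic step}
Let $0<\gamma_0<\gamma_1<\gamma_2$, $w\in\cA^{\gamma_0}$ and $Pw\in\cA^{\gamma_2}$. We claim that
\begin{equation}\label{kond}
w-\sum_{0<\mu_j<\gamma_2}x^{\mu_j}b_j\in\cA^{\gamma_1}\qquad\text{for suitable }b_j\in C^\infty(I,E_j).
\end{equation}
To see this, multiply $w$ by a cut-off function in $x$ and let $\widehat w(z)=\int_0^\infty x^{-z-1}w\,dx$. For $0<\operatorname{Re}z<\gamma_0$,
$$\widehat w(z)=\sum_j\frac{\pi_j\widehat{Pw}(z)}{(z-\mu_j)(z+\mu_j+n-1)}.$$
The function $\widehat{Pw}$ is holomorphic for $\operatorname{Re}z<\gamma_2$ with values in $C^\infty(I\times Y)$, and it decreases rapidly in vertical strips. In the right half plane the denominators have only the simple zeros $\mu_j$. Shift the contour in the Mellin inversion formula to a line between $\gamma_1$ and $\gamma_2$ that avoids them. This gives \eqref{kond}.

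\subsubsection*{Conclusion}
Suppose that, modulo $\cA^\gamma$, $v$ is a finite sum of the form \eqref{series}. By \eqref{start} this holds for $\gamma=\theta$. By Taylor's formula, $\beta(v)$ and $F(t,\beta(v))$ are such sums modulo $\cA^\gamma$, too. Equations \eqref{PMEv} and \eqref{LB} then show that, modulo $\cA^{\gamma+1}$, $Pv$ is a finite sum of terms with exponents $\alpha\in\cE$, $\alpha\ge1$, and degree at most $\alpha-1$ in $\ln x$. By Section \ref{secformal} this sum equals $PV'$, where $V'$ is a finite sum of terms as in \eqref{series} with $\alpha\ge1$. Apply \eqref{kond} to $v-a_0-V'$. It follows that $v$ is a finite sum of the form \eqref{series} modulo $\cA^{\gamma+1/2}$.

Thus $v\sim V$ and $u\sim\beta(V)$ for some $V$. As asymptotic expansions are unique, $V$ is unique and solves \eqref{formal}. Apart from $m$, $F$ and the domains, the constants involve only $c$, $C$, $h(0)$ and bounds for $h$, $h^{-1}$ and their derivatives. This proves the uniformity statement.\hfill$\Box$

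\subsection{Proof of Theorem \ref{global}}
For $m=1$, boundedness follows from \eqref{ultra}. Strict positivity follows from the strong maximum principle and Lemma \ref{tip}\,(b). For $m\ne1$ we combine the monotonicity of B\'enilan and Crandall \cite{BC} with Green function bounds, a method of Bonforte and V\'azquez; see \cite{BE}.

First let $u_0$ be bounded. The solution with initial value $\lambda u_0$ is $\lambda u(\lambda^{m-1}t)$. By comparison, $t^{1/(m-1)}u(t)$ is nondecreasing in $t$ for $m>1$ and nonincreasing for $m<1$. For $0<t_1<t_2$ let $W$ be the average of $v$ over $[t_1,t_2]$, and let $q=(t_2/t_1)^{m/|m-1|}$. Then
\begin{equation}\label{sandwich}
q^{-1}v(t_1)\le W\le q\,v(t_2)\quad(m>1),\qquad q^{-1}v(t_2)\le W\le q\,v(t_1)\quad(m<1).
\end{equation}
By \eqref{weak} and \eqref{green}, $W$ has a limit at each tip, and its mean $\overline W$ over $\B$ satisfies
\begin{equation}\label{Wosc}
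\|W-\overline W\|_\infty\le\frac{C_p}{t_2-t_1}\|u(t_2)-u(t_1)\|_p,\qquad p>\frac{n+1}2.
\end{equation}

\subsubsection*{Boundedness}
Let $m>\frac{n-1}{n+1}$, and choose $p>\frac{n+1}2$ with $1-1/p<m$. The function $\Theta(t)=1+\|u(t)\|_\infty$ is nonincreasing. Take $t_1=t\le1$ and $t_2=2t$. Conservation of mass, \eqref{sandwich} and \eqref{Wosc} give
$$\Theta(2t)\le Ct^{-1/m}\Theta(t)^\vartheta,\qquad\vartheta=\tfrac1m\max\{m-1,1-1/p\}<1,$$
where $C$ depends on $u_0$ only through a bound for $\|u_0\|_1$. The finite number $S=\sup_{t\le1}t^{1/(m(1-\vartheta))}\Theta(t)$ therefore satisfies $S\le C'S^\vartheta$, so it is bounded in terms of $\|u_0\|_1$. By approximation, solutions with integrable data are bounded for $t>0$ and satisfy \eqref{sandwich} and \eqref{Wosc}.

\subsubsection*{Positivity}
Fix $t_1>0$. Since the mass is constant and $u$ is bounded for $t\ge t_1$, we have $\overline W\ge c>0$ independently of $t_2$. By \eqref{Wosc}, $W\ge c/2$ for large $t_2$. Now \eqref{sandwich} shows that $u(t_2)$ is strictly positive if $m>1$, and that $u(t_1)$ is strictly positive if $m<1$. Positive lower bounds on $\B$ persist by comparison with constants.

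For $m>1$ let $T_Y$ be the infimum of all $t>0$ for which the essential upper limit of $v(t)$ at the tip is positive. Then $T_Y<\infty$, and (ii) holds. Given $t>T_Y$, choose such a time $t_1<t$ and a $t_2\in(t_1,t)$. By \eqref{sandwich}, the limit of $W$ at the tip is positive, so $v(t_2)$ is strictly positive on some $\B_r$. By monotonicity, $v$ is bounded away from zero on $(t_2,t+1)\times\B_r$. Hence Theorem \ref{main} applies.\hfill$\Box$

\subsection{Proof of Theorem \ref{real}}
We approximate a given formal solution and remove the error by a finite dimensional fixed point argument, as is common in constructions of blow-up solutions, e.g.\ \cite{BK}. The following lemma controls coefficients by a weak norm.

\begin{lemma}\label{coeff}
For each $N$ there is a $\vartheta>0$ with the following property. Let $f$ range over a family of functions on $(-1,1)\times\B_1$ that have expansions with terms as in \eqref{series}, with uniform bounds for the coefficients $f_{\alpha,l}$ and the remainders. Then
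$$\|\partial_t^kf_{\alpha,l}(0,\cdot)\|_{L^1(Y)}\le C\|f\|_{L^1}^\vartheta,\qquad\alpha,k\le N.$$
\end{lemma}

\begin{proof}
We may assume that $\eta=\|f\|_{L^1}$ is small. All time derivatives of $f$ are locally bounded, so interpolation in $t$ gives $\|\partial_t^kf(0)\|_{L^1(\B_{1/2})}\le C\eta^{1/2}$. Choose $N'>N$ with $\cE\cap(N,N']=\emptyset$. The functions $x^\alpha\ln^lx$ are linearly independent on $(1,2)$. Rescaling $\{\varrho<x<2\varrho\}$ to this interval, we get
$$\|\partial_t^kf_{\alpha,l}(0,\cdot)\|_{L^1(Y)}\le C\varrho^{-N}|\ln\varrho|^N\big(\varrho^{-n-1}\eta^{1/2}+\varrho^{N'}\big).$$
Now take $\varrho^{N'+n+1}=\eta^{1/2}$.
\end{proof}

We shift time so that the evolution starts at $-\tau$ and is observed at $0$. Denote the prescribed data by $\xi^*\in J=\bigoplus_{\mu_j+2k\le N}E_j$. Let $D\subset J$ be a closed ball about $\xi^*$ on which $\xi_{0,0}>c_0^m$. Fix $M\ge N+4$ with $\vartheta M/2\ge N+2$, where $\vartheta$ is from Lemma \ref{coeff}.

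For $\xi\in D$ consider the formal solution near $t=0$ with $a_j(t)=\sum_k\xi_{j,k}t^k/k!$, and $a_j=0$ if $\mu_j>N$. Let $U^\xi$ be the sum of its terms of order at most $M$. There is an $r>0$ such that, for $|t|\le r^2$, $x\le2r$ and all $\xi\in D$,
\begin{equation}\label{approx}
c_0^m\le U^\xi\le C,\qquad|\partial_tU^\xi|\le C,\qquad|\partial_t\beta(U^\xi)-\Delta U^\xi|\le Cx^{M-2}.
\end{equation}
Let $0\le\chi\le1$ be a smooth function of $x$ that equals $1$ for $x\le r$ and vanishes near $x\ge2r$. Put $\chi_0=\chi$ and $\chi_\eps(x)=\chi(x)(1-\chi(x/\eps))$ for $\eps>0$. For $\tau\le r^2$ let $v^{\xi,\eps}$ be the solution of \eqref{PMEv} on $\B$ with
$$v^{\xi,\eps}(-\tau)=c_0^m+\chi_\eps\big(U^\xi(-\tau)-c_0^m\big).$$
All these solutions take values in $[c_0^m,C]$. For $\eps>0$ their initial values are of the form required in the theorem. Let $\Phi_\eps(\xi)\in J$ be the collection of the $\partial_t^ka_j(0)$ for $v^{\xi,\eps}$.

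\subsubsection*{The map $\Phi_0$ is close to the identity}
Let $w=v^{\xi,0}-U^\xi$ and $\rho=\beta'(v^{\xi,0})$. By \eqref{approx}, $|(L+b)w|\le Cx^{M-2}$ on $[-\tau,\tau]\times\B_r$ with a bounded function $b$. Moreover $w=0$ for $t=-\tau$. Put $q=x^2+K_1(t+\tau)$. For large $K_1$,
$$Lq^{M/2}\ge\tfrac M2q^{M/2-1}\big(\rho K_1-\Delta x^2-2(M-2)\big)\ge x^{M-2},\qquad\rho K_1+b\ge0.$$
Lemma \ref{tip}\,(a) gives $|w|\le K_2e^{K_1(t+\tau)}q^{M/2}$, with $K_1$ and $K_2$ independent of $\tau$ and $\xi$. Hence
$$f(t,x,y)=w(\tau t,\sqrt\tau x,y)$$
is $O(\tau^{M/2})$ on $(-1,1)\times\B_1$.

The rescaled $v^{\xi,0}$ solves \eqref{PMEv} for the metric $dx^2+x^2h(\sqrt\tau x)$. By Theorem \ref{main}, its expansion has bounds independent of $\tau$ and $\xi$. The same is evident for the rescaled $U^\xi$. By Lemma \ref{coeff}, the relevant coefficients of $f$ are $O(\tau^{\vartheta M/2})$. Undoing the scaling costs at most the factor $C\tau^{-N/2}|\ln\tau|^N$. Therefore
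$$\sup_{\xi\in D}|\Phi_0(\xi)-\xi|\le C\tau.$$

\subsubsection*{Conclusion}
Fix $\tau$ so small that $C\tau$ is less than half the radius of $D$. Apply the contraction property \eqref{contr} and Lemma \ref{coeff} to rescaled differences of the solutions $v^{\xi,\eps}$. This shows that each $\Phi_\eps$ is continuous on $D$, and that $\Phi_\eps\to\Phi_0$ uniformly as $\eps\to0$. For small $\eps>0$, the map $\xi\mapsto\xi^*+\xi-\Phi_\eps(\xi)$ therefore sends $D$ into itself. By Brouwer's theorem it has a fixed point $\xi$, and then $\Phi_\eps(\xi)=\xi^*$.

For the converse, $w=v-c_0^m\ge0$ solves $Lw=0$ with $\rho=\beta'(v)$. By conservation of mass it does not vanish identically at any time. The strong maximum principle and Lemma \ref{tip}\,(b) give $a_0(t)>c_0^m$.\hfill$\Box$

\subsection{Analyticity in time}
\begin{lemma}\label{analytic}
Under the assumptions of Theorem \ref{conv}, the map $t\mapsto v(t)\in L^\infty(\B)$ is real analytic near $t_0$.
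\end{lemma}

\begin{proof}
We use Angenent's parameter trick \cite{An}. By Theorem \ref{main}, applied at all tips, $v$ is smooth in $t$ with values in $L^\infty$. Let $a=1/\beta'$ and $A_0=a(v(t_0))\Delta$. For large $p$, Section \ref{heat} shows that $\partial_t-A_0$ maps
$$\mathbb E=\{w\in W^{1,p}(0,T;L^p)\cap L^p(0,T;\mathcal D(A_0)):w(0)=0\}$$
isomorphically onto $L^p(0,T;L^p)$, with bounds uniform in $T\le1$. It also shows that $\mathbb E\hookrightarrow C([0,T];L^\infty)$. Differentiating \eqref{weak}, we see that $v$ is continuous with values in $\mathcal D(A_0)$ and that $\Delta v=\partial_tu$ is bounded.

Put $t_*=t_0-T/2$ and $v_*=v(t_*)$. For real $\lambda$ near $1$, the function $w_\lambda(t)=v(t_*+\lambda t)-v_*$ depends continuously on $\lambda$ in $\mathbb E$ and is a zero of
$$(\lambda,w)\mapsto\partial_tw-\lambda a(v_*+w)\Delta(v_*+w).$$
This map is holomorphic near $(1,w_1)\in\C\times\mathbb E$. Its $w$-derivative there is $\partial_t-a(v)\Delta-a'(v)(\Delta v)$, with $v$ evaluated at $t_*+t$. For small $T$ this is a small perturbation of $\partial_t-A_0$, hence invertible. By the implicit function theorem, $\lambda\mapsto w_\lambda$ is analytic. Evaluate at $t=T/2$.
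\end{proof}

\subsection{Proof of Theorem \ref{conv}}
Let $X=H^n(Y)$. We use a multiple of the norm $\|(1-\Delta_{h(0)})^{n/2}\cdot\|_{L^2}$, chosen so that $\|fg\|\le\|f\|\|g\|$.

By Lemma \ref{analytic}, $v$ extends holomorphically to a disc $\Omega=\{|t-t_0|<d_0\}$, $d_0\le1$, and $\Delta v=\partial_t\beta(v)$ continues to hold. Interior elliptic estimates at scale $x$, alternating with Cauchy estimates in $t$, show that $v(t,x,\cdot)$ is bounded in $X$ on a smaller disc, uniformly as $x\to0$. Moreover, $v(t_0,x,\cdot)\to a_*:=a_0(t_0)$ in $X$. Shrinking $\Omega$ again and choosing $\eps$ small, we achieve that $w(t,s)=v(t,\eps e^s,\cdot)-a_*$ satisfies $\|w\|\le a_*/2$ for $t\in\Omega$ and $s\le0$. Then
\begin{equation}\label{weq}
Pw=e^{2s}\partial_tB(w),\qquad B(z)=\eps^2\big(\beta(a_*+z)-\beta(a_*)\big)=\sum_{p\ge1}\beta_pz^p.
\end{equation}
The series $\widetilde B(z)=\sum|\beta_p|z^p$ converges for $|z|<a_*$. With $A=\sum\mu_j\pi_j$ we have
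$$P=(\partial_s-A)(\partial_s+A+n-1).$$

\subsubsection*{A right inverse without small divisors}
For $s\in\R$ define
$$\varpi_k=\max\{e^{k\delta s},e^{3ks}\}\quad(k\ge0),\qquad\varpi_k^+=\max\{e^{(k+1)\delta s},e^{3ks}\}\quad(k\ge1).$$
Then $\varpi_k\varpi_l=\varpi_{k+l}$ and $\varpi_k^+\le\varpi_k$, while $\varpi_k^+=\varpi_{k+1}$ for $s\le0$. A \emph{packet of level $k$} is a finite sum of terms $c\,s^le^{\alpha s}$ with $c\in X$ and $\alpha\in\cE\cap[k\delta,3k]$.

\begin{lemma}\label{inverse}
For $k\ge1$ there is a linear map $G_k$ such that, for $f:\R\to X$ with $\|f(s)\|\le\varpi_{k-1}(s)$,
$$PG_kf=e^{2s}f\qquad\text{and}\qquad\|G_kf(s)\|\le\frac Ck\,\varpi_k^+(s).$$
The constant is independent of $k$, and $G_k$ maps packets of level $k-1$ to packets of level $k$.
\end{lemma}

\begin{proof}
Since $\delta\le\frac12$, we have $e^{2s}\varpi_{k-1}\le e^{-|s|}\varpi_k^+$. The logarithmic derivative of the latter weight is at least $k\delta$. Hence
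$$g(s)=\int_{-\infty}^se^{-(s-s')(A+n-1)}e^{2s'}f(s')\,ds'\quad\text{satisfies}\quad\|g(s)\|\le\frac{e^{-|s|}\varpi_k^+(s)}{k\delta}.$$
Let $\Pi_-$, $\Pi_0$, $\Pi_+$ be the spectral projections of $A$ for $[0,(k+1)\delta)$, $[(k+1)\delta,3k]$ and $(3k,\infty)$. Define $G_kf(s)$ as
$$\int_{-\infty}^se^{(s-s')A}\Pi_-g(s')\,ds'+\int_0^se^{(s-s')A}\Pi_0g(s')\,ds'-\int_s^\infty e^{(s-s')A}\Pi_+g(s')\,ds'.$$
In each integral, $\|e^{(s-s')A}\Pi\|\,\varpi_k^+(s')\le\varpi_k^+(s)$ on the range of integration, where $\Pi$ is the projection occurring there. As $e^{-|s'|}$ is integrable, the estimate follows.

If $f$ is a packet of level $k-1$, the exponents of $e^{2s}f$ and of $g$ lie in $[(k+1)\delta+1,3k-1]$. The first and third integrals then produce no new exponents. The second one adds only the $\mu_j$ in $[(k+1)\delta,3k]$.
\end{proof}

Let $d(t)=d_0-|t-t_0|$. For functions holomorphic in $t\in\Omega$ put
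$$\|f\|_k=\sup_{t,s}\,d(t)^k\,\|f(t,s)\|/\varpi_k(s).$$
For packets the supremum is over $s\in\R$. Functions given only for $s\le0$ are extended by zero. We have $\|fg\|_{k+l}\le\|f\|_k\|g\|_l$. Cauchy's estimate on the disc of radius $d(t)/k$ about $t$ gives Nagumo's inequality $\|\partial_tf\|\le ek\,d^{-k}\varpi_{k-1}\|f\|_{k-1}$. The factor $k$ is cancelled by Lemma \ref{inverse}, so that $T_k=G_k\partial_t$ satisfies
\begin{equation}\label{Tk}
\|T_kf(t,s)\|\le C\|f\|_{k-1}\,d(t)^{-k}\varpi_k^+(s).
\end{equation}

\subsubsection*{Proof of (i)}
We construct packets $w_k$ of level $k$, holomorphic in $t$. Let $B_k$ be the coefficient of $\zeta^k$ in $B(\sum w_l\zeta^l)$, and put
$$R_k=w-\sum_{l<k}w_l,\qquad S_k=B(w)-\sum_{l<k}B_l.$$
The function $w_0$ will depend on $t$ only, so $B_k$ is a packet of level $k$. We shall maintain the identity
\begin{equation}\label{Rk}
PR_k=e^{2s}\partial_tS_{k-1}\qquad(s<0,\ k\ge1).
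\end{equation}
Expansion in eigenfunctions shows that a bounded $X$-valued solution of $Pf=0$ on $s\le0$ has the form $e^{sA}\phi$. If it is $O(e^{\gamma s})$, then $\pi_j\phi=0$ for $\mu_j<\gamma$.

By \eqref{weq}, $w-T_1S_0=e^{sA}\phi$ for some $\phi$. Set $w_0=\pi_0\phi=\lim_{s\to-\infty}w$. Then $\|w_0\|_0\le\|w\|_0$, \eqref{Rk} holds for $k=1$, and $\|R_1\|_1<\infty$ because $\delta\le\mu_1$.

Suppose that $w_0,\ldots,w_{k-1}$ have been found. By \eqref{Rk} and \eqref{Tk},
$$R_k-T_kS_{k-1}=e^{sA}(\phi'+\phi''),$$
where $\phi'$ and $\phi''$ belong to the spectral subspaces of $A$ for $[k\delta,(k+1)\delta)$ and $[(k+1)\delta,\infty)$. Evaluation at $s=0$ bounds their norms by $Cd^{-k}(\|R_k\|_k+\|S_{k-1}\|_{k-1})$. Define
$$w_k=e^{sA}\phi'+T_kB_{k-1},\quad\text{so that}\quad R_{k+1}=e^{sA}\phi''+T_kS_{k-1}-T_kB_{k-1}.$$
Then \eqref{Rk} holds for $k+1$. Since $d\le1$, \eqref{Tk} gives
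\begin{equation}\label{step}
\|w_k\|_k+\|R_{k+1}\|_{k+1}\le C\big(\|R_k\|_k+\|S_{k-1}\|_{k-1}+\|B_{k-1}\|_{k-1}\big).
\end{equation}

Let $M_k=\max\{\|w_k\|_k,\|R_k\|_k\}$, and let $m_k$ be the coefficient of $\zeta^k$ in $\widetilde B(\sum M_l\zeta^l)$. Note that $M_0\le a_*/2$. For any two functions with terms $f_l$, $g_l$ and remainders $R_k(f)$, $R_k(g)$,
$$fg-\sum_{l+l'<k}f_lg_{l'}=\sum_{l<k}f_lR_{k-l}(g)+R_k(f)R_0(g).$$
Thus remainders of products are majorized by the Cauchy product, just as their terms are. Applying this to the powers $w^p$ and summing, we obtain $\|B_k\|_k\le m_k$ and $\|S_k\|_k\le m_k$. Hence all the norms above are finite, and two applications of \eqref{step} give
$$M_k\le C(M_{k-1}+m_{k-1}+m_{k-2}),\qquad k\ge2.$$
By induction, $M_k$ is at most the $k$-th Taylor coefficient of the solution $M(\zeta)$ of
$$M=M_0+M_1\zeta+C\zeta M+C(\zeta+\zeta^2)\widetilde B(M).$$
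This solution is holomorphic near $\zeta=0$ by the implicit function theorem. So $M_k\le C^{k+1}$.

For $|t-t_0|\le d_0/2$ we conclude that $\|R_K\|\le C^{K+1}(x/\eps)^{K\delta}$. After adding $a_*$ to $w_0$, this is the asserted estimate. By uniqueness of expansions, the terms of $\sum_{k<K}w_k$ with exponents below $K\delta$ are those of $V$.

\subsubsection*{Proof of (ii)}
Here $\mu_j=j\mu_1$. With $Z=e^{\mu_1(s+iy)}$,
\begin{equation}\label{mono}
P\big(e^{2(\ell+1)s}Z^p\bar Z^q\big)=4(\ell+1+p\mu_1)(\ell+1+q\mu_1)\,e^{2(\ell+1)s}Z^p\bar Z^q.
\end{equation}
We repeat the construction, now with packets that are polynomials in $e^{2s}$, $Z$, $\bar Z$. For $w_k$ and $B_k$ we replace $\|\cdot\|_k$ by the sum of these norms over all monomials. This norm is larger and still submultiplicative. We replace $T_kB_{k-1}$ by the solution of $Pf=e^{2s}\partial_tB_{k-1}$ obtained termwise from \eqref{mono}.

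For a monomial of exponent $\alpha=2\ell+(p+q)\mu_1\ge(k-1)\delta$, the factor in \eqref{mono} is at least $2(\alpha+2)\ge k\delta$. So \eqref{Tk} holds for each monomial. The term $e^{sA}\phi'$ consists of at most two monomials, because $\delta\le\mu_1$. Therefore \eqref{step} and the bound $M_k\le C^{k+1}$ remain valid.

For $|t-t_0|\le d_0/2$, the absolute values of the coefficients of $w_k$ thus have sum at most $C^{k+1}$. Its monomials have degree at least $k\delta/\max\{2,\mu_1\}$. Hence $\sum w_k$ converges normally on a polydisc. Composition with $\beta$ gives the statement for $u$.

\subsubsection*{Proof of (iii)}
Let $\nu=(n-1)/2>0$. On the sphere of radius $1/\kappa$,
$$\mu_j=\sqrt{\nu^2+\kappa^2j(j+n-1)}-\nu=\kappa j+O(1)\qquad(j\to\infty).$$
The function $\mu_1/\kappa$ is strictly increasing and maps $(0,1)$ onto $(0,1)$. Let $\phi\in E_1$ be a coordinate function on the unit sphere. If $j\le\ell$ and $j\equiv\ell\pmod2$, then $p_{\ell,j}=\|\pi_j\phi^\ell\|_{L^2(S^n)}$ is positive. Indeed, by Rodrigues' formula, the product of $\phi^\ell$ with the zonal harmonic of degree $j$ has an integral that is a nonzero multiple of $\int_{-1}^1z^{\ell-j}(1-z^2)^{j+\nu-1/2}dz$. For such pairs put
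$$D_{\ell,j}(\kappa)=2+\ell\mu_1-\mu_j.$$
Given $\kappa_1<\kappa_2$ in $(0,1)$, take $\ell$ large and $j/\ell$ close to a fixed number strictly between the values of $\mu_1/\kappa$ at $\kappa_1$ and $\kappa_2$. Then $D_{\ell,j}(\kappa_1)<0<D_{\ell,j}(\kappa_2)$. So for every $\ell_0$, the zeros of the $D_{\ell,j}$ with $\ell\ge\ell_0$ are dense. By Baire's theorem, for a residual set of $\kappa$ there are infinitely many $\ell$, each with some $j$, such that
\begin{equation}\label{liouville}
|D_{\ell,j}(\kappa)|<e^{-\ell^2}p_{\ell,j}.
\end{equation}
As functions of $\kappa$, the $\mu_j$, $j\ge1$, have distinct complex branch points. After removing countably many $\kappa$, we may therefore assume that $2,\mu_1,\mu_2,\ldots$ are linearly independent over $\mathbb Q$.

By Theorem \ref{real} there is a solution with $\partial_ta_0(\tau)=0$ and $a_1(\tau)=\partial_ta_1(\tau)=\phi$. By linear independence, $V_{\mu_1}=x^{\mu_1}a_1$ and $V_{i\mu_1}=0$ for $i\ge2$, and no other terms of positive order contribute to the order $\ell\mu_1$ in $\beta(V)$. The term of that order is therefore $\binom{1/m}{\ell}a_0^{1/m-\ell}a_1^\ell x^{\ell\mu_1}$. For $\alpha=2+\ell\mu_1$, equation \eqref{formal} gives at $t=\tau$
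$$\pi_jV_\alpha=\ell\binom{1/m}{\ell}\,\frac{a_0^{1/m-\ell}\,x^\alpha\,\pi_j\phi^\ell}{D_{\ell,j}\,(\alpha+\mu_j+n-1)}.$$
Since $1/m\notin\N$, the binomial coefficient has modulus at least $c\,\ell^{-1-1/m}$. By \eqref{liouville}, $\|V_\alpha(\tau,x,\cdot)\|_{L^2(Y)}\ge c^\ell x^{2+\ell\mu_1}e^{\ell^2}$ for some $c>0$ and infinitely many $\ell$. This is unbounded for every $x>0$.\hfill$\Box$

\section{Appendix}
We collect the standard facts used above.

\subsection{Interior estimates}\label{interior}
Consider a uniformly parabolic equation in nondivergence form with bounded coefficients and right hand side $f$. By the Krylov--Safonov theory, its solutions satisfy an interior H\"older estimate, and nonnegative solutions satisfy Harnack's inequality. Both hold up to an error $C\|f\|_\infty$, with constants depending only on the dimension, the cylinders, the ellipticity and the bounds for the coefficients \cite[Chapter VII]{Li}. Weak solutions of \eqref{PME} that are bounded and bounded away from zero on an open subset of the interior are smooth there. For smooth initial values this holds up to the initial time \cite{LSU}.

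\subsection{The heat semigroup}\label{heat}
Let $H^1(\B)$ be the space of $L^2$-functions with gradient in $L^2$. We realize $\Delta$ by the Dirichlet form on $H^1(\B)$. A neighborhood of each tip is a finite union of sets that are bi-Lipschitz equivalent to truncated convex cones in $\R^{n+1}$. Hence $H^1(\B)$ embeds compactly into $L^2$, and it embeds into $L^{2d/(d-2)}$ for every $d>n+1$.

If $a$ is bounded and strictly positive, $a\Delta$ generates a symmetric Markov semigroup with respect to the measure $a^{-1}d\mathrm{vol}$. By Lamberton's theorem \cite{La} it has maximal $L^p$-regularity in $L^p$ for $1<p<\infty$. The Sobolev embedding implies \cite[Section 2.4]{Da}
\begin{equation}\label{ultra}
\|e^{ta\Delta}f\|_\infty\le Ct^{-d/(2p)}\|f\|_p,\qquad0<t\le1,\ 1\le p<\infty.
\end{equation}
With Duhamel's formula, this gives the embedding of $\mathbb E$ in the proof of Lemma \ref{analytic} for $p>1+d/2$.

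If $W\in H^1(\B)$ and $\Delta W=f$ is bounded, then \eqref{ultra} and the spectral gap yield
\begin{equation}\label{green}
W-\overline W=-\int_0^\infty e^{t\Delta}f\,dt,\qquad\|W-\overline W\|_\infty\le C_p\|f\|_p\quad\text{for }p>\tfrac{n+1}2.
\end{equation}
For $t>0$ the function $e^{t\Delta}f$ has a limit at each tip by Lemma \ref{tip}\,(c). By dominated convergence, so does $W$.

\subsection{Solutions of the PME}
Let $F=0$ and $0\le u_0\in L^\infty(\B)$. There is a unique bounded $u\ge0$ in $C([0,\infty);L^1)$ with $u(0)=u_0$, $u^m\in L^2_{loc}([0,\infty);H^1(\B))$ and
\begin{equation}\label{weak}
\Delta\int_{t_1}^{t_2}u^m\,dt=u(t_2)-u(t_1),\qquad0\le t_1<t_2.
\end{equation}
The mass is conserved, and two solutions satisfy
\begin{equation}\label{contr}
\|(u(t)-\tilde u(t))_+\|_1\le\|(u_0-\tilde u_0)_+\|_1.
\end{equation}
For straight cones compare \cite{RSh}. In general, the usual construction \cite[Chapter 11]{Va} applies. For smooth positive data that are locally constant near $\partial\B$, one solves the Neumann problem on $\B$ with the collar $\{x<\eps\}$ removed. The maximum principle, the energy estimate and interior regularity allow the limit $\eps\to0$. Inequality \eqref{contr} passes to the limit and gives general bounded data by approximation. Uniqueness follows by testing with $\int_t^T(u^m-\tilde u^m)\,dt'$. Finally, \eqref{contr} extends the solution map by continuity to nonnegative $u_0\in L^1(\B)$.

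\begin{thebibliography}{99}
\bibitem{An} S. Angenent. {\em Nonlinear analytic semiflows}. Proc. Roy. Soc. Edinburgh Sect. A {\bf115}, 91--107 (1990).

\bibitem{BC} Ph. B\'enilan, M. G. Crandall. {\em Regularizing effects of homogeneous evolution equations}. In: Contributions to Analysis and Geometry, 23--39, Johns Hopkins University Press 1981.

\bibitem{BE} M. Bonforte, J. Endal. {\em Nonlocal nonlinear diffusion equations. Smoothing effects, Green functions, and functional inequalities}. {\tt arXiv:2205.06850}.

\bibitem{BK} J. Bricmont, A. Kupiainen. {\em Universality in blow-up for nonlinear heat equations}. Nonlinearity {\bf7}, 539--575 (1994).

\bibitem{CC} L. Caffarelli, X. Cabr\'e. {\em Fully nonlinear elliptic equations}. Amer. Math. Soc. 1995.

\bibitem{CDDM} M. Costabel, M. Dalla Riva, M. Dauge, P. Musolino. {\em Converging expansions for Lipschitz self-similar perforations of a plane sector}. {\tt arXiv:1703.01124}.

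\bibitem{Da} E. B. Davies. {\em Heat kernels and spectral theory}. Cambridge University Press 1989.

\bibitem{HH} Q. Han, J.-Y. Hung. {\em A parametrization of solutions to the Liouville equation in a punctured disc}. {\tt arXiv:2609.13702}.

\bibitem{Ko} V. A. Kondrat'ev. {\em Boundary value problems for elliptic equations in domains with conical or angular points}. Trudy Moskov. Mat. Obshch. {\bf16}, 209--292 (1967).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva. {\em Linear and quasilinear equations of parabolic type}. Amer. Math. Soc. 1968.

\bibitem{La} D. Lamberton. {\em \'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$}. J. Funct. Anal. {\bf72}, 252--262 (1987).

\bibitem{Li} G. M. Lieberman. {\em Second order parabolic differential equations}. World Scientific 1996.

\bibitem{MRS} R. Mazzeo, Y. Rubinstein, N. Sesum. {\em Ricci flow on surfaces with conic singularities}. Anal. PDE {\bf8}, 839--882 (2015).

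\bibitem{Ro} N. Roidos. {\em Expanding solutions of quasilinear parabolic equations}. {\tt arXiv:1712.09110}.

\bibitem{RS2} N. Roidos, E. Schrohe. {\em Existence and maximal $L^p$-regularity of solutions for the porous medium equation on manifolds with conical singularities}. Comm. Partial Differential Equations {\bf41}, 1441--1471 (2016).

\bibitem{RS3} N. Roidos, E. Schrohe. {\em Smoothness and long time existence for solutions of the porous medium equation on manifolds with conical singularities}. Comm. Partial Differential Equations {\bf43}, 1456--1484 (2018).

\bibitem{RS} N. Roidos, E. Schrohe. {\em Asymptotics of solutions to the porous medium equation near conical singularities}. {\tt arXiv:2503.02044}.

\bibitem{RSh} N. Roidos, Y. Shao. {\em The fractional porous medium equation on manifolds with conical singularities II}. Math. Nachr. {\bf296}, 1616--1650 (2023).

\bibitem{Va} J. L. V\'azquez. {\em The porous medium equation. Mathematical theory}. Oxford University Press 2007.

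\bibitem{Yin} H. Yin. {\em Analysis aspects of Ricci flow on conical surfaces}. {\tt arXiv:1605.08836}.
\end{thebibliography}
\end{document}
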